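\documentclass[a4paper,openany]{amsbook}
\usepackage{amsmath,amssymb,stmaryrd,a4wide}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\ptw}{\mathord{\P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ld}{\backslash}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Nat}{\nm{Nat}}
\newcommand{\Size}{\nm{Size}}
\newcommand{\Glue}{\nm{Glue}}
\newcommand{\Weld}{\nm{Weld}}
\newcommand{\Susp}{\nm{Susp}}
\newcommand{\north}{\nm{north}}
\newcommand{\south}{\nm{south}}
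\newcommand{\type}{\ \nm{type}}
\newcommand{\ctx}{\ \nm{ctx}}
\newcommand{\up}{{\uparrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\ext}[1]{.^{#1}}
\newcommand{\cl}{\,?\,}
\newcommand{\rul}[2]{\dfrac{\begin{gathered}#1\end{gathered}}{#2}}

\title{A Model of Parametric Dependent Type Theory with Equality Reflection in Graded Cubical Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Introduction}

This text gives an unconditional soundness proof for ParamDTT, the dependent type theory with parametric quantifiers of Nuyts, Vezzosi and Devriese \cite{NVD17}, including its rule of equality reflection.

The existing proof \cite{Nuy17} uses bridge/path cubical sets and depends on two conjectures. One says that syntactic substitution is interpreted by semantic substitution. The other, \emph{pathhood irrelevance}, was introduced in an erratum. Without it, that proof yields only a weakened reflection rule, and no extensionality for parametric functions. It is still a conjecture in the extended report \cite[Conjecture 5.3.11]{Nuy18}, and we know of no other proof that ParamDTT with reflection is consistent. We establish the following.
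\begin{enumerate}
\item Pathhood irrelevance is false. Reflection and extensionality for parametric functions both fail in the bridge/path model (Theorem \ref{thm:counter}).
\item No change to the universes, existential types or identity types of that model can restore reflection. Its interpretation of a pointwise interval variable already validates a rule that is inconsistent with reflection (Theorem \ref{thm:nogo}).
\item ParamDTT with unrestricted reflection nevertheless has a model, in which substitution is interpreted by substitution (Theorem \ref{thm:sound}, the main theorem). The model supports a stronger theory: the functions in $\Glue$- and $\Weld$-types need not be pointwise, and paths and bridges may be replaced with any finite chain of degrees, with all monotone maps as modalities.
\end{enumerate}

In Chapter \ref{ch:syntax}, we list the rules of the theory.

In Chapter \ref{ch:bp}, we prove the two negative results. They suggest that modalities should have no effect on which terms are equal.

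In Chapter \ref{ch:graded}, we follow this suggestion and introduce graded cubical sets. These are ordinary cubical sets in which every line has a degree. A modality changes only the degrees.

In Chapter \ref{ch:semantics}, we interpret the syntax and prove the main theorem.

\section*{Earlier work}
The closest work is \cite{Nuy17}. From it we take the $\Weld$-type, the cubical set of sizes, the construction of existential types as quotients, and the use of diagonals to show that products are discrete. Identity extension as a condition on types goes back to Atkey, Ghani and Johann \cite{AGJ14}. Numerical degrees, and modalities that act on them, are due to Nuyts and Devriese \cite{ND18}. We also use the universes of Hofmann and Streicher \cite{HS97}, the $\Glue$-type of Cohen, Coquand, Huber and M\"ortberg \cite{CCHM}, and Streicher's method of partial interpretation \cite{Str91,Hof97}. Equipping an object with a class of admissible lines is familiar from concrete sheaves \cite{BH11}. Gluing two points along a proposition, as we do in Chapter \ref{ch:bp}, is a device of Diaconescu \cite{Dia75}.

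The systems for internal parametricity in \cite{BCM15,CH21,ACKS24,Abe24} have different rules and do not provide models of ParamDTT. Multimodal type theory \cite{GKNB21} treats substitution for modal type theories in general. Our theory has one mode and no irrelevance modality, so we do not claim a model of the whole system of \cite{ND18}. Nor do we decide the substitution conjecture for the bridge/path model; we prove its analogue for the new one.

\chapter{The type theory}\label{ch:syntax}
In this chapter, we define a theory $\TT_n$ for each $n\ge1$. The theory $\TT_1$ contains ParamDTT with reflection.

\section{Modalities}
Let $D=\{0,\dots,n\}$ be the set of \textbf{degrees}. For $n=1$, degree $0$ stands for paths and degree $1$ for bridges.

\begin{definition}
A \textbf{modality} is a monotone map $\mu:D\to D$, written $d\mapsto d\cdot\mu$. Modalities are ordered pointwise. The \textbf{pointwise}, \textbf{continuous} and \textbf{parametric} modalities are
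\[ d\cdot\ptw=0,\qquad d\cdot\id=d,\qquad d\cdot\sharp=\min(d+1,n). \]
Composition and left division are given by
\[ d\cdot(\nu\circ\mu)=(d\cdot\nu)\cdot\mu,\qquad e\cdot(\mu\ld\nu)=\max\{d\cdot\nu \mid d\cdot\mu\le e\},\]
where $\max\emptyset=0$.
\end{definition}
Directly from the definition, we have
\begin{equation}\label{eq:div}
d\cdot\nu\le(d\cdot\mu)\cdot(\mu\ld\nu).
\end{equation}
For $n=1$, the only modalities are $\ptw<\id<\sharp$, and the operations are those of ParamDTT. In particular $\ptw\circ\sharp=\sharp$, $\mu\ld\ptw=\ptw$, $\sharp\ld\id=\sharp\ld\sharp=\id$ and $\ptw\ld\id=\ptw\ld\sharp=\sharp$.

\section{Typing rules}\label{sec:rules}
The judgements are $\Gamma\ctx$, $\Gamma\vdash t:A$ and $\Gamma\vdash t\equiv t':A$. A context is a list of variables $x^\mu:A$ and face predicates $P$. We omit the modality $\id$. The context $\mu\ld\Gamma$ is obtained by replacing each $x^\nu$ with $x^{\mu\ld\nu}$. We write $\Gamma\vdash A\type$ if $\sharp\ld\Gamma\vdash A:\U_\ell$ for some $\ell$.

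We adopt two customary conventions. First, terms are fully annotated with the arguments of the type formers involved, although we do not print these. Second, presuppositions count as premises. Thus the contexts and types of a rule are well formed, a type comes with the premises of its formation rule, and an equation comes with the premises that type its left side.

\subsection{Structural rules and universes}
The empty context is a context, and
\[ \rul{\Gamma\vdash A\type}{\Gamma,x^\mu:A\ctx}\qquad
\rul{\sharp\ld\Gamma\vdash P:\FF}{\Gamma,P\ctx}\qquad
\rul{(x^\mu:A)\in\Gamma\quad\mu\le\id}{\Gamma\vdash x:A}\qquad
\rul{\Gamma,x^\mu:A,\Delta\vdash J\quad\mu\ld\Gamma\vdash a:A}{\Gamma,\Delta[a/x]\vdash J[a/x]}. \]
Judgements are preserved by weakening and by \textbf{lowering} the modalities in the context. Definitional equality is a congruence, and there is a conversion rule. The universes are cumulative, with $\U_\ell:\U_{\ell+1}$ and $\Nat,\II,\FF,\Size:\U_0$.

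\subsection{Quantifiers}
If $\Gamma\vdash A:\U_\ell$ and $\Gamma,x^{\sharp\ld\mu}:A\vdash B:\U_\ell$, then $\Pi^\mu(x:A).B$ and $\Sigma^\mu(x:A).B$ are in $\U_\ell$. We write $\forall$ for $\Pi^\sharp$ and $\exists$ for $\Sigma^\sharp$, and $\to$ for the non-dependent $\Pi^\id$.
\[ \rul{\Gamma,x^\mu:A\vdash b:B}{\Gamma\vdash\lambda x^\mu.b:\Pi^\mu(x:A).B}\qquad
\rul{\Gamma\vdash f:\Pi^\mu(x:A).B\\ \mu\ld\Gamma\vdash a:A}{\Gamma\vdash f\,a:B[a/x]}\qquad
\rul{\mu\ld\Gamma\vdash a:A\\ \Gamma\vdash b:B[a/x]}{\Gamma\vdash(a,b):\Sigma^\mu(x:A).B} \]
\[ \rul{\Gamma,z^\nu:\Sigma^\mu(x:A).B\vdash C\type\qquad \Gamma,x^{\nu\circ\mu}:A,y^\nu:B\vdash c:C[(x,y)/z]\\ \nu\ld\Gamma\vdash p:\Sigma^\mu(x:A).B}{\Gamma\vdash\nm{ind}^\nu_\Sigma(x.y.c,p):C[p/z]} \]
For $\mu\in\{\id,\ptw\}$ there are also projections. From $\Gamma\vdash p:\Sigma^\mu(x:A).B$ we get $\Gamma\vdash\nm{fst}\,p:A$ and $\Gamma\vdash\nm{snd}\,p:B[\nm{fst}\,p/x]$. For $\mu=\ptw$, the first projection needs $p$ only in $\sharp\ld\Gamma$. Functions and projections satisfy $\beta$ and $\eta$, and $\nm{ind}_\Sigma$ satisfies $\beta$.

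\subsection{Identity types}
\[ \rul{\Gamma\vdash A:\U_\ell\quad\Gamma\vdash a,b:A}{\Gamma\vdash a=_Ab:\U_\ell}\qquad
\rul{\sharp\ld\Gamma\vdash a:A}{\Gamma\vdash\nm{refl}\,a:a=_Aa}\qquad
\rul{\Gamma\vdash a,b:A\quad\Gamma\vdash e:a=_Ab}{\Gamma\vdash a\equiv b:A} \]
\[ \rul{\sharp\ld\Gamma\vdash a,b:A\qquad\Gamma,y^\sharp:A,w^\nu:a=_Ay\vdash C\type\\ \nu\ld\Gamma\vdash e:a=_Ab\qquad\Gamma\vdash c:C[a/y,\nm{refl}\,a/w]}{\Gamma\vdash\nm J^\nu(e,c):C[b/y,e/w]} \]
The third rule is \textbf{reflection}. We have $\nm J^\nu(\nm{refl}\,a,c)\equiv c$, and any two terms of an identity type are definitionally equal.

\subsection{The interval and face predicates}
There are terms $0,1:\II$. The type $\FF$ contains $\top$, $\bot$ and $i\doteq j$ for $i,j:\II$, and is closed under $\wedge$ and $\vee$. Put $\partial i=(i\doteq0)\vee(i\doteq1)$. We write $P\Rightarrow Q$ if $Q$ follows from $P$ and the face predicates of the context by propositional logic, the laws of equality for $\doteq$, and $0\ne1$. If $P\Leftrightarrow Q$, then $P\equiv Q$. If $\top\Rightarrow i\doteq j$, then $i\equiv j$.

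Let $\sharp\ld\Gamma\vdash P_1,\dots,P_q:\FF$ with $q\ge0$ and $\top\Rightarrow P_1\vee\dots\vee P_q$. Terms $\Gamma,P_r\vdash t_r:A$ that agree on overlaps form a \textbf{system} $\Gamma\vdash(P_1\cl t_1\mid\dots\mid P_q\cl t_q):A$, which equals $t_r$ if $\top\Rightarrow P_r$. Two terms of $A$ in $\Gamma$ are equal if they are equal in each $\Gamma,P_r$. This \textbf{case rule} takes the place of the face unifiers of \cite{NVD17}.

The \textbf{degeneracy rule} says that if $\Gamma\vdash p:\forall(i:\II).A$ and $i$ does not occur in $A$, then $p\equiv\lambda i^\sharp.p\,0$. The propositional path degeneracy axiom follows by reflexivity.

\subsection{Glueing and welding}
Let $\Gamma\vdash P:\FF$, $\Gamma\vdash A:\U_\ell$ and $\Gamma,P\vdash T:\U_\ell$. If $\Gamma,P\vdash f:T\to A$, then $G=\Glue\{A\leftarrow(P\cl T,f)\}$ is in $\U_\ell$. If $\Gamma,P\vdash f:A\to T$, then $K=\Weld\{A\to(P\cl T,f)\}$ is in $\U_\ell$.
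\[ \rul{\Gamma\vdash a:A\qquad\Gamma,P\vdash t:T\\ \Gamma,P\vdash f\,t\equiv a:A}{\Gamma\vdash\nm{glue}(a,P\cl t):G}\qquad
\rul{\Gamma,P\vdash f:T\to A\\ \Gamma\vdash g:G}{\Gamma\vdash\nm{unglue}\,g:A}\qquad
\rul{\Gamma,P\vdash f:A\to T\\ \Gamma\vdash a:A}{\Gamma\vdash\nm{weld}\,a:K} \]
\[ \rul{\Gamma,y^\nu:K\vdash C\type\qquad\Gamma,P,y^\nu:T\vdash c':C\qquad\Gamma,x^\nu:A\vdash c:C[\nm{weld}\,x/y]\\ \Gamma,P,x^\nu:A\vdash c\equiv c'[f\,x/y]:C[f\,x/y]\qquad\nu\ld\Gamma\vdash w:K}{\Gamma\vdash\nm{ind}^\nu_\Weld(P\cl y.c',x.c,w):C[w/y]} \]
If $P$ is $\top$, then $G$ and $K$ equal $T$, and the four terms equal $t$, $f\,g$, $f\,a$ and $c'[w/y]$. Furthermore $\nm{unglue}(\nm{glue}(a,P\cl t))\equiv a$ and $\nm{glue}(\nm{unglue}\,g,P\cl g)\equiv g$, and the eliminator sends $\nm{weld}\,a$ to $c[a/x]$.

\subsection{Natural numbers and sizes}
The type $\Nat$ has $0$, $\nm s$ and an eliminator with its two $\beta$-rules. The motive $C$ is a type in $\Gamma,m^\nu:\Nat$, the step is typed in $\Gamma,m^\nu:\Nat,c:C$, and the scrutinee in $\nu\ld\Gamma$.

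The type $\Size$ has $0$, $\up$ and $\sqcup$, with the equations that hold for zero, successor and maximum. From $\Gamma\vdash P:\FF$ and $\Gamma,P\vdash m:\Size$ we get $\Gamma\vdash\nm{fill}(P\cl m):\Size$, which equals $m$ if $P$ is $\top$. Two sizes that are equal under $\partial i$ are equal. For sizes $m,m'$ there is a type $m\le m':\U_0$, with axioms saying that $\le$ is a preorder, $0$ is least, $\sqcup$ is an upper bound, and $\up$ and $\nm{fill}$ are monotone. Finally, let $\Gamma,m^\nu:\Size\vdash A(m)\type$ and put
\begin{equation}\label{eq:phi}
H(m)=\Pi^\nu(m':\Size).(\up m'\le m)\to A(m'),\qquad \Phi=\Pi^\nu(m:\Size).H(m)\to A(m).
\end{equation}
If $\Gamma\vdash f:\Phi$, then $\Gamma\vdash\nm{fix}\,f:\Pi^\nu(m:\Size).A(m)$, and $\nm{fix}\,f\,m\equiv f\,m\,(\lambda m'.\lambda\_.\nm{fix}\,f\,m')$.

\begin{remark}\label{rem:contains}
For $n=1$, these are the rules treated in \cite[Chapter 5]{Nuy17}, with one relaxation. ParamDTT requires the function $f$ of a $\Glue$- or $\Weld$-type to be pointwise, that is, typed in $\ptw\ld\Gamma,P$. Since $\ptw\ld\sharp\ld\Gamma=\ptw\ld\Gamma$, the same judgement is presupposed by its rules for $\nm{weld}$ and $\nm{unglue}$. Lowering turns it into our premise on $f$. So $\TT_1$ contains ParamDTT with reflection.
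\end{remark}

\chapter{Reflection and bridge/path cubical sets}\label{ch:bp}
In this chapter, we show that the model of \cite{Nuy17} does not support reflection and cannot be made to. We take $n=1$ and use $\Weld$ only with pointwise functions.

\section{Suspensions}
Let $\mathbf 1$ be the type $0=_\Nat0$, with element $\star$. For $R:\U_\ell$, define
\[ K_R(j)=\Weld\{R\to(\partial j\cl\mathbf 1,\lambda\_.\star)\},\qquad\Susp\,R=\exists(j:\II).K_R(j). \]
The type $\Susp\,R$ has elements $\north=(0,\star)$ and $\south=(1,\star)$.

\begin{lemma}\label{lem:poles}
If $\sharp\ld\Gamma\vdash r:R$, then $\north=_{\Susp\,R}\south$ is inhabited in $\Gamma$, without use of reflection.
\end{lemma}
\begin{proof}
In $\sharp\ld\Gamma$ we have $p=\lambda j^\sharp.(j,\nm{weld}\,r):\forall(j:\II).\Susp\,R$, with $p\,0\equiv\north$ and $p\,1\equiv\south$. Apply $\nm J$ to the path degeneracy axiom for $p$, with motive $y\,1=p\,1$.
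\end{proof}

\section{A type with relevant pathhood}
We recall what we need from \cite[Chapters 3--5]{Nuy17}. A bridge/path cube $W$ has a set $W_B$ of bridge variables and a set $W_P$ of path variables. Restriction may replace a bridge variable with $0$, $1$ or a bridge variable, and a path variable with $0$, $1$ or any variable. The contexts with a single interval variable are the presheaves
\[ (\ptw\II)(W)=\{0,1\},\qquad\II(W)=\{0,1\}\sqcup W_B,\qquad(\sharp\II)(W)=\{0,1\}\sqcup W_B\sqcup W_P. \]
A type in $\Gamma$ is a family over $\sharp\sem\Gamma$. The formers $\Sigma$ and $\Weld$ are those of presheaves, and $\forall(x:A).B$ is the product over $\sharp A$. The type $a=_Ab$ holds at a cube if $a$ and $b$ agree after all path variables of the cube are weakened to bridge variables.

The type $\exists(x:A).B$ is a quotient of $\Sigma(x:\sharp A).B$. One divides by the least equivalence relation, closed under restriction, that relates $s$ to $s[0/l]$ whenever $l$ is a path variable on which the base cube does not depend.

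A type has \textbf{irrelevant pathhood} if weakening a path variable to a bridge variable is injective on its elements over each cube. The conjecture in \cite[Section 5.3]{Nuy17} asserts this for every definable type.

\begin{theorem}\label{thm:counter}
Let $R(i)=\Sigma(k:\II).\,k=_\II i$, and consider the type $i^\sharp:\II\vdash\Susp\,R(i)$. In the bridge/path model:
\begin{enumerate}
\item this type does not have irrelevant pathhood;
\item reflection fails for its terms $\north$ and $\south$;
\item the closed type $\forall(i:\II).\north=\south$ is inhabited, but $(\lambda i^\sharp.\north)=(\lambda i^\sharp.\south)$ is not.
\end{enumerate}
\end{theorem}
\begin{proof}
The type lives over $\sharp\II$. Let $u\in(\sharp\II)(W)$. The fibre of $R$ over $u$ is $\{k\in\II(W)\mid k=u\}$. It is empty if $u$ is a path variable, and a singleton otherwise. So the fibre of $K_R$ over $(u,j)$ is a singleton if $j\in\{0,1\}$ or $u$ is not a path variable, and is empty otherwise. The fibre of $\Sigma(j:\sharp\II).K_R(j)$ over $u$ is therefore
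\[ \{0,1\}\quad\text{if }u\in W_P,\qquad\qquad(\sharp\II)(W)\quad\text{if }u\notin W_P. \]
The terms $\north$ and $\south$ are the classes of $0$ and $1$.

Let $E$ be equality over path variables $u$, and the total relation over all other $u$. It is closed under restriction, because only a path variable can restrict to a path variable. It contains the generating pairs, because $0$ and $1$ depend on no variable. Hence the quotient keeps $0$ and $1$ apart when $u$ is a path variable.

If $u$ is not a path variable, add a fresh path variable $l$ to $W$. The element $l$ over $u$ is related to $0$. Restricting by $1/l$ shows that $1$ is related to $0$.

Over a path variable, $\north$ and $\south$ are thus different paths with the same underlying bridge. This is (1). Their identity type holds at every cube, since it compares them on cubes without path variables. It even has a derivable inhabitant, by Lemma \ref{lem:poles} with $r=(i,\nm{refl}\,i)$. This gives (2) and the first half of (3).

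Finally, an identity type between closed terms holds at the $0$-dimensional cube only if their interpretations coincide. The two functions in (3) differ at a path variable.
\end{proof}

The failure comes from the quotient in $\exists$. The example has no type variables, so making the universe smaller would not remove it.

\section{Pointwise extensionality}
One might now try a different quotient. In this section we show that the obstruction is already present in the syntax.

\begin{lemma}\label{lem:dense}
Assume reflection. Let $\sharp\ld\Gamma\vdash r:R$ and $\Gamma\vdash a,b:C$. If $\Gamma,z^{\ptw}:R\vdash a\equiv b:C$, then $\Gamma\vdash a\equiv b:C$.
\end{lemma}
\begin{proof}
We have $\sharp\ld\ptw\ld\Gamma=\sharp\ld\Gamma$, so Lemma \ref{lem:poles} applies in $\ptw\ld\Gamma$. By reflection, $\ptw\ld\Gamma\vdash\north\equiv\south:\Susp\,R$.

In the context $\Gamma,j^\sharp:\II,w^{\ptw}:K_R(j)$, consider
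\[ c=\nm{ind}^{\ptw}_\Weld\big(\partial j\cl y.(j\doteq0\cl a\mid j\doteq1\cl b),\ z.a,\ w\big):C. \]
Its side condition is that $a$ equals the system under $\partial j$ and $z^{\ptw}:R$. This follows from the hypothesis and the case rule. The scrutinee of $\nm{ind}^{\ptw}_\Sigma$ is typed in $\ptw\ld\Gamma$, so congruence and the computation rules give
\[ \Gamma\vdash a\equiv\nm{ind}^{\ptw}_\Sigma(j.w.c,\north)\equiv\nm{ind}^{\ptw}_\Sigma(j.w.c,\south)\equiv b:C.\qedhere \]
\end{proof}

\begin{proposition}[Pointwise extensionality]\label{prop:pe}
Assume reflection, and let $\Gamma,x:A\vdash a,b:C$. If $\Gamma,x^{\ptw}:A\vdash a\equiv b:C$, then $\Gamma,x:A\vdash a\equiv b:C$.
\end{proposition}
\begin{proof}
Let $\Gamma'=(\Gamma,x:A)$ and $R=\Sigma(x':A).\,x'=_Ax$. Then $\sharp\ld\Gamma'\vdash(x,\nm{refl}\,x):R$. In $\Gamma',z^{\ptw}:R$, the term $\nm{fst}\,z$ may be substituted for a pointwise variable, so $a[\nm{fst}\,z/x]\equiv b[\nm{fst}\,z/x]$. Reflection applied to $\nm{snd}\,z$ gives $\nm{fst}\,z\equiv x$. Hence $\Gamma',z^{\ptw}:R\vdash a\equiv b:C$, and Lemma \ref{lem:dense} applies.
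\end{proof}

Call the following the \textbf{endpoint rule}: two terms in the context $k^{\ptw}:\II$ are equal if they are equal at $k=0$ and at $k=1$. It holds in any presheaf model that interprets this context as the constant presheaf $\{0,1\}$, and in particular in the bridge/path model.

\begin{theorem}\label{thm:nogo}
ParamDTT with reflection and the endpoint rule proves $0\equiv\nm s\,0:\Nat$.
\end{theorem}
\begin{proof}
For closed $f:\Nat\to\Nat$, put
\[ k:\II\vdash L_f=\Weld\{\Nat\to(\partial k\cl\Nat,(k\doteq0\cl\id\mid k\doteq1\cl f))\}:\U_0. \]
Both $L_\id$ and $L_{\nm s}$ equal $\Nat$ at both endpoints. The endpoint rule and Proposition \ref{prop:pe} give $k:\II\vdash L_\id\equiv L_{\nm s}:\U_0$. So in the context $k^\sharp:\II$, the term $\nm{weld}\,0$ of type $L_{\nm s}$ also has type $L_\id$. Apply to it the eliminator of $L_\id$ into $\Nat$ that is the identity in both clauses. This yields a function in $\forall(k:\II).\Nat$ with value $0$ at $0$ and value $\nm s\,0$ at $1$. By degeneracy, these values are equal.
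\end{proof}

\chapter{Graded cubical sets}\label{ch:graded}
In this chapter, we construct the semantic types and the operations on them. Proposition \ref{prop:pe} says that a pointwise variable detects as many differences between terms as a continuous one. We therefore let a variable range over the same cubical set whatever its modality.

As in \cite{Nuy17}, the metatheory is set theory with Grothendieck universes $\nm{Set}_0\in\nm{Set}_1\in\cdots$, where $\mathbb N\in\nm{Set}_0$.

\section{Cubical sets}
The \textbf{cubes} are the finite powers of an object $I$. A map $W\to I$ is $0$, $1$ or a projection, and a map into a power is a tuple of such maps. We write $\pi:W\times I\to W$ and $\mathbf i:W\times I\to I$ for the projections. For $k:W\to I$, put $\at k=(\id,k):W\to W\times I$.

A \textbf{cubical set} $X$ is a presheaf on cubes. A \textbf{family} $A$ over $X$ has a set $A(\gamma)$ for each $\gamma\in X(W)$, with functorial restrictions $a\mapsto a\varphi\in A(\gamma\varphi)$. It has level $\ell$ if all $A(\gamma)$ are in $\nm{Set}_\ell$. A \textbf{section} $t$ of $A$ chooses $t(\gamma)\in A(\gamma)$ compatibly with restriction.

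The cubical set $X.A$ consists of the pairs $(\gamma,a)$. For $\sigma:Y\to X$ we put $A[\sigma](\delta)=A(\sigma\delta)$ and $t[\sigma](\delta)=t(\sigma\delta)$, and write $\sigma{+}:Y.A[\sigma]\to X.A$ for the induced map.

A \textbf{line} of $X$ is an element of some $X(W\times I)$. It is \textbf{constant} if it has the form $\gamma\pi$. Equivalently, its restrictions along $(\varphi,k)$ and $(\varphi,0)$ agree for all $\varphi:V\to W$ and $k:V\to I$. We use the same words for elements of a family that lie over a line.

\section{Gradings}
\begin{definition}
A \textbf{graded type} over $X$ is a family $A$ with a value $\deg a\in D\cup\{\infty\}$ for each line $\gamma\in X(W\times I)$ and each $a\in A(\gamma)$, such that:
\begin{itemize}
\item[(G1)] $\deg a(\varphi\times I)\le\deg a$ for all $\varphi:V\to W$;
\item[(G2)] if $\gamma$ is constant, then $\deg a=0$ if and only if $a$ is constant.
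\end{itemize}
A \textbf{graded context} $\Gamma$ is a cubical set $X$ whose lines have degrees satisfying (G1), and whose constant lines have degree $0$.
\end{definition}
Condition (G2) is identity extension. A graded type refers only to the cubical set $X$, not to any degrees on $X$. It can therefore be substituted along every map $Y\to X$, by keeping the degrees of its elements.

\begin{definition}
Let $\Gamma$ be a graded context and $A$ a graded type, both on $X$. The graded context $\Gamma\ext\mu A$ has underlying cubical set $X.A$, and for $d\in D$,
\[ \deg(\gamma,a)\le d\iff\deg\gamma\le d\ \text{ and }\ \deg a\le d\cdot\mu. \]
A section $t$ of $A$ is \textbf{$\mu$-graded} on $\Gamma$ if $\deg\gamma\le d$ implies $\deg t(\gamma)\le d\cdot\mu$ for all $d\in D$. It is \textbf{graded} if it is $\id$-graded. A map of graded contexts is \textbf{graded} if it does not increase degrees.
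\end{definition}
Here and below, a condition that is upward closed in $d$ defines the degree as the least $d$ satisfying it, or as $\infty$ if there is none.

The following facts are immediate. Substitution along a graded map preserves $\mu$-graded sections. The projection $\Gamma\ext\mu A\to\Gamma$ is graded. If $\sigma$ is graded, then so is $\sigma{+}$. If $a$ is $\mu$-graded, then $(\id,a):\Gamma\to\Gamma\ext\mu A$ is graded.

Every construction in this chapter is defined at $\gamma$ from the data over the restrictions of $\gamma$. Hence it commutes strictly with substitution along arbitrary maps of cubical sets.

\section{Flat types, propositions and universes}
A cubical set $Z$ gives a \textbf{flat} type over any $X$. Its fibre at $\gamma\in X(W)$ is $Z(W)$. A line has degree $0$ if it is constant in $Z$, and degree $1$ otherwise. Conditions (G1) and (G2) are clear. We use the following flat types:
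\begin{itemize}
\item $\Nat(W)=\mathbb N$;
\item $\II(W)$ is the set of maps $W\to I$;
\item $\FF(W)$ is the set of sieves on $W$;
\item $\Size(W)$ is the set of functions from the vertices $I^0\to W$ to $\mathbb N$;
\item $\U_\ell(W)$ is the set of graded types of level $\ell$ over the cubical set represented by $W$.
\end{itemize}
The first four have level $0$. The last has level $\ell+1$, and $\U_\ell\subseteq\U_{\ell+1}$.

A \textbf{proposition} is a family with fibres contained in $\{\star\}$. We give all of its lines degree $0$. This is a graded type, and all of its sections are graded. Propositions correspond to sections $P$ of $\FF$: we say that $P$ \textbf{holds} at $\gamma$ if $P(\gamma)$ is the maximal sieve. Note that $P$ holds at $\gamma\pi$ if and only if it holds at $\gamma$. For sections $a,b$ of $A$, the proposition $a=_Ab$ holds at $\gamma$ if $a(\gamma)=b(\gamma)$.

\begin{proposition}\label{prop:uni}
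Graded types of level $\ell$ over $X$ correspond bijectively to sections of $\U_\ell$ over $X$. The bijection commutes with substitution and with the inclusions of universes.
\end{proposition}
\begin{proof}
A type $A$ is sent to $\gamma\mapsto A[\gamma]$. A section $c$ is sent to the family $A(\gamma)=c(\gamma)(\id)$. Its restrictions are those of $c(\gamma)$, and its degrees over a line $\gamma$ are those of $c(\gamma)$ over the line $\id$.

Since $c(\gamma)[\psi]=c(\gamma\psi)$, the fibre, restrictions and degrees of $c(\gamma)$ at $\psi$ are those of $A$ at $\gamma\psi$. Taking $\psi=\varphi\times I$ gives (G1), and taking $\psi=\pi$ gives (G2). The same observation shows $A[\gamma]=c(\gamma)$, so the two maps are inverse. Both are defined by substitution and do not mention $\ell$.
\end{proof}
From now on we identify graded types with sections of universes.

\section{Dependent products}
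Let $A$ and $B$ be graded types over $X$ and $X.A$. An element $f$ of the presheaf product $\Pi(A,B)$ over $\gamma$ is a natural family of values $f\varphi\cdot a\in B(\gamma\varphi,a)$, for all $\varphi$ and all $a\in A(\gamma\varphi)$. For a line $f$, declare $\deg f\le d$ if
\[ \deg a\le e\cdot\mu\quad\text{implies}\quad\deg\big(f(\varphi\times I)\cdot a\big)\le e \]
for all $e\in D$ with $e\ge d$, all $\varphi$, and all $a\in A(\gamma(\varphi\times I))$. Put
\[ \Pi^\mu(A,B)(\gamma)=\{f\in\Pi(A,B)(\gamma)\mid\deg(f\pi)=0\}. \]

\begin{proposition}\label{prop:pi}
$\Pi^\mu(A,B)$ is a graded type. If $b$ is a graded section of $B$ on $\Gamma\ext\mu A$, then $\lambda b$ is a graded section of $\Pi^\mu(A,B)$. If $f$ is graded and $a$ is $\mu$-graded, then $f\,a$ is graded.
\end{proposition}
\begin{proof}
The quantification over $\varphi$ gives (G1). Since $(f\varphi)\pi=(f\pi)(\varphi\times I)$, the subsets are closed under restriction. Constant lines have degree $0$ by definition.

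Conversely, let $f$ over $\gamma\pi$ have degree $0$. Take $\varphi:V\to W$, $k:V\to I$ and $a\in A(\gamma\varphi)$. The line $a\pi$ has degree $0$, so $f(\varphi\times I)\cdot a\pi$ has degree $0$. It lies over the constant line $(\gamma\varphi,a)\pi$, and is therefore constant. Restriction along $\at k$ and $\at0$ gives $f(\varphi,k)\cdot a=f(\varphi,0)\cdot a$. Thus $f$ is constant, which proves (G2).

Let $b$ be graded and $\deg\gamma\le d\le e$. If $\deg a\le e\cdot\mu$, then $(\gamma(\varphi\times I),a)$ has degree at most $e$, and so has the value of $b$ there. Hence $\deg(\lambda b)(\gamma)\le d$. Applied to constant lines, this also shows that $\lambda b$ takes values in $\Pi^\mu(A,B)$. The last claim is the case $e=d$, $\varphi=\id$ of the definition.
\end{proof}
Abstraction and application are those of presheaves, so $\beta$ and $\eta$ hold.

\section{Dependent sums}
Let $S(\gamma)$ be the set of pairs $(a,b)$ with $a\in A(\gamma)$ and $b\in B(\gamma,a)$. Say that a line $(a,b)$ has \textbf{weight} at most $d$ if $\deg a\le d\cdot\mu$ and $\deg b\le d$. Let $\sim$ be the equivalence relation on $S(\gamma)$ generated by
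\[ s\at k\sim s\at0\qquad\text{for }s\in S(\gamma\pi)\text{ of weight }0\text{ and }k:W\to I. \]
It is closed under restriction, because $s\at k\varphi=s(\varphi\times I)\at{k\varphi}$ and $s(\varphi\times I)$ has weight $0$. Define $\Sigma^\mu(A,B)=S/{\sim}$. The degree of a class is the least weight of a representative. Write $q:X.A.B\to X.\Sigma^\mu(A,B)$ for the quotient map.

\begin{proposition}\label{prop:sigma}
$\Sigma^\mu(A,B)$ is a graded type, with the following properties.
\begin{enumerate}
\item If $a$ is $\mu$-graded and $b$ is graded, then the class of $(a,b)$ is graded.
\item Let $C$ be a graded type over $X.\Sigma^\mu(A,B)$, and let $c$ be a graded section of $C[q]$ on $\Gamma\ext{\nu\circ\mu}A\ext\nu B$. Then $c=\tilde c[q]$ for a unique section $\tilde c$ of $C$, which is graded on $\Gamma\ext\nu\Sigma^\mu(A,B)$.
\item If $0\cdot\mu=0$, then $\sim$ is equality.
\end{enumerate}
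\end{proposition}
\begin{proof}
Condition (G1) is inherited from $A$ and $B$. A constant class has a constant representative, whose weight is $0$. Conversely, let $s\in S(\gamma\pi)$ have weight $0$. Then $s(\pi\times I)$ has weight $0$ and lies over the constant line $\gamma\pi\pi$. Its restrictions along $\at{\mathbf i}$ and $\at0$ are $s$ and $s\at0\pi$. So the class of $s$ is constant, which proves (G2).

(1) holds by the definition of weight.

(2) Let $(a,b)$ over $\gamma\pi$ have weight $0$. Since $0\cdot\mu\le(0\cdot\nu)\cdot\mu$, the line $(\gamma\pi,a,b)$ has degree $0$ in the context of $c$. Hence $c(\gamma\pi,a,b)$ has degree $0$. It lies in $C$ over $q(\gamma\pi,a,b)$, which we have just seen is constant. So $c(\gamma\pi,a,b)$ is constant, and its restrictions along $\at k$ and $\at0$ agree. Thus $c$ respects the generators of $\sim$, and descends uniquely to a section $\tilde c$.

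If $(\gamma,z)$ has degree at most $d$, then $z$ has a representative $(a,b)$ of weight at most $d\cdot\nu$. Then $(\gamma,a,b)$ has degree at most $d$, and so has $\tilde c(\gamma,z)=c(\gamma,a,b)$.

(3) If $(a,b)$ over $\gamma\pi$ has weight $0$, then $\deg a=0$, so $a$ is constant. Then $b$ has degree $0$ over a constant line, and is constant too.
\end{proof}

\section{Glueing and welding}
Let $P$ be a proposition and $A$ a graded type over $X$. Let $T$ be a graded type over $X.P$, and $f$ a section of $T\to A$ or $A\to T$ respectively. We use the families $G$ and $K$ of \cite[Sections 1.7 and 1.8]{Nuy17}, which are as follows.

Where $P$ holds, both have the fibres and restrictions of $T$. Suppose that $P$ does not hold at $\gamma$. An element of $K(\gamma)$ is an element $a\in A(\gamma)$. An element of $G(\gamma)$ is such an $a$ together with a compatible family $t_\varphi\in T(\gamma\varphi)$, indexed by those $\varphi$ for which $P$ holds at $\gamma\varphi$, with $f\cdot t_\varphi=a\varphi$. In both cases we call $a$ the \textbf{core}. If $P$ holds at $\gamma\varphi$, restriction along $\varphi$ gives $f\cdot a\varphi$ in $K$ and $t_\varphi$ in $G$. Other restrictions act componentwise.

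Where $P$ holds, the four term formers are defined by the equations for $P=\top$. Elsewhere, $\nm{glue}$ and $\nm{weld}$ build an element with core $a$, $\nm{unglue}$ returns the core, and the eliminator applies $c$ to the core. It is proved there that these are sections, commute with substitution, and satisfy the equations of Section \ref{sec:rules}.

It remains to assign degrees. Let $g$ be a line of $G$ or $K$ over $\gamma$. If $P$ holds at $\gamma$, its degree is its degree in $T$. Otherwise, with $a$ the core of $g$, put
\[ \deg g=\max\Big(\{\deg_Aa\}\cup\{\deg_Tg(\varphi\times I)\mid P\text{ holds at }\gamma(\varphi\times I)\}\Big). \]

\begin{proposition}\label{prop:glue}
$G$ and $K$ are graded types, equal to $T$ where $P$ holds. On a graded context $\Gamma$:
\begin{enumerate}
\item $\nm{glue}(a,P\cl t)$ is graded if $a$ and $t$ are;
\item $\nm{unglue}\,g$ and $\nm{weld}\,a$ are graded if $f$ and the argument are;
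\item $\nm{ind}^\nu_\Weld(P\cl y.c',x.c,w)$ is graded if $c'$ is graded on $\Gamma.P\ext\nu T$, $c$ is graded on $\Gamma\ext\nu A$, and $w$ is $\nu$-graded.
\end{enumerate}
\end{proposition}
\begin{proof}
Over lines where $P$ holds, (G1) and (G2) come from $T$. Suppose that $P$ does not hold at the line under $g$. If $P$ holds after restriction along $\varphi\times I$, then $\deg g(\varphi\times I)$ is one of the terms of the maximum. Otherwise the core restricts, and the other terms for $g(\varphi\times I)$ are among those for $g$. This gives (G1).

Now let $g$ lie over $\gamma\pi$. If $g$ is constant, then so are its core and all $g(\varphi\times I)$, so $\deg g=0$. Conversely, if $\deg g=0$, then the core is constant. For $K$ this suffices. For $G$, suppose that $P$ holds at $\gamma\pi(\varphi,k)=\gamma\varphi$. Then it holds at $\gamma\pi(\varphi\times I)=\gamma\varphi\pi$. So $g(\varphi\times I)$ has degree $0$ in $T$ and is constant. Therefore $t_{(\varphi,k)}=t_{(\varphi,0)}$, and $g$ is constant.

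For the three claims, let $\deg\gamma\le d$. If $P$ holds at $\gamma(\varphi\times I)$, that line has degree at most $d$ in $\Gamma.P$. On such lines, $\nm{glue}$ is $t$, while $\nm{unglue}$ and $\nm{weld}$ are applications of $f$, and the eliminator is $c'$ at $w$. All of these have degree at most $d$. This settles the case where $P$ holds at $\gamma$.

In the other case, it bounds all terms of the maximum for $\nm{glue}$ and $\nm{weld}$ except the core, which is $a(\gamma)$. The value of $\nm{unglue}$ is the core of $g(\gamma)$, of degree at most $d$. The core of $w(\gamma)$ has degree at most $d\cdot\nu$, so $c$ sends it to a line of degree at most $d$.
\end{proof}

\section{Sizes}\label{sec:size}
We define $0$, $\up$ and $\sqcup$ at each vertex. The proposition $m\le m'$ holds at a cube if the inequality holds at all of its vertices. The value of $\nm{fill}(P\cl m)$ at a vertex is that of $m$ if $P$ holds there, and $0$ otherwise.

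\begin{proposition}\label{prop:fix}
Let $A$ be a graded type over $X.\Size$, and form $H$ and $\Phi$ as in \eqref{eq:phi}. Every section $f$ of $\Phi$ has a fixpoint $\nm{fix}\,f$ that satisfies the unfolding equation and commutes with substitution. It is graded if $f$ is.
\end{proposition}
\begin{proof}
Write $|m|$ for the largest value of $m\in\Size(W)$. Note that $|m\varphi|\le|m|$. By induction on $|m|$, simultaneously for all $W$, $\gamma\in X(W)$ and $f\in\Phi(\gamma)$, we define $r(\gamma,f,m)\in A(\gamma,m)$ such that:
\begin{itemize}
\item[(i)] $r$ commutes with restriction;
\item[(ii)] if $\gamma$ is a line, $\deg f\le d$ and $\deg m\le d\cdot\nu$, then $\deg r(\gamma,f,m)\le d$.
\end{itemize}
Let $g(\gamma,f,m)$ be the curried function that sends $m'$ and a proof of $\up m'\le m$ to $r(\gamma,f,m')$, and likewise at every restriction. Wherever the proof exists we have $|m'|<|m|$. So $g$ is defined, and it is natural by (i).

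By (i), the inner functions of $g$ send constant lines of proofs to constant lines, so they belong to the types $(\up m'\le m)\to A(m')$. If $\gamma$ is a line, $\deg f\le d\le e$ and $\deg m'\le e\cdot\nu$, then by (ii) and (G1) the inner function at $m'$ has degree at most $e$. The same holds after restriction along any $\varphi\times I$, so $\deg g\le d$. Applied to constant lines, this shows that $g\in H(\gamma,m)$.

Put $r(\gamma,f,m)=(f\cdot m)\cdot g(\gamma,f,m)$. Property (i) holds because $g$ and application commute with restriction, and the same formula defines $r$ at smaller sizes. Property (ii) follows from $\deg(f\cdot m)\le d$ and $\deg g\le d$.

Finally, let $(\nm{fix}\,f)(\gamma)$ be the function $m\mapsto r(\gamma,f(\gamma),m)$. By (ii), its degree over a line is at most $\deg f(\gamma)$. So it lies in the required product, and is graded if $f$ is. The unfolding equation is the definition of $r$, and the recursion commutes with substitution.
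\end{proof}

\chapter{Semantics of $\TT_n$}\label{ch:semantics}
In this chapter, we prove soundness. A preliminary lemma takes care of all formation rules. We then define the interpretation and go through the rules.

\section{Homotopies of degree zero}
Let $\Gamma$ be a graded context on $X$, and regard $I$ as a representable cubical set. A \textbf{path homotopy} is a map $h:Y\times I\to X$ such that the line $h(y\pi,\mathbf i)$ has degree $0$ for every cube $y$ of $Y$. Put $h_0(y)=h(y,0)$ and $\bar h(y,k)=h_0(y)$. A type or section $Z$ over $X$ is \textbf{static} along $h$ if $Z[h]=Z[\bar h]$.

\begin{lemma}\label{lem:static}
Let $h$ be a path homotopy, and let the graded type $A$ be static along $h$.
\begin{enumerate}
\item Every graded section of $A$ is static along $h$.
\item The map $h{+}$ is a path homotopy $(Y.A[h_0])\times I\to\Gamma\ext\mu A$, for every $\mu$. Moreover $\overline{h{+}}=\bar h{+}$.
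\item A section of a flat type is graded if it is static along all path homotopies.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $A$ is static, the graded type $A[h]$ over the line $(y\pi,\mathbf i)$ is the graded type $A[h_0]$ over the constant line $y\pi$.

(1) If $t$ is graded, then $t(h(y\pi,\mathbf i))$ has degree $0$. By (G2) for $A[h_0]$, it is constant. Restriction along $\at k$ and $\at0$ gives $t(h(y,k))=t(h(y,0))$.

(2) We identify $(Y\times I).A[h]$ with $(Y.A[h_0])\times I$ by reordering components, and the second claim is then immediate. The line at $(y,a)$ is $(h(y\pi,\mathbf i),a\pi)$. Its second component has degree $0$ by (G2) for $A[h_0]$.

(3) Lines of a flat type have degree at most $1$, so only lines $\gamma\in X(W\times I)$ of degree $0$ matter. By (G1), such a line is a path homotopy with $Y$ represented by $W$. A section that is static along it has a constant value at $\gamma$.
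\end{proof}

\section{The interpretation function}
An \textbf{environment} $\rho$ on a cubical set $X$ assigns to finitely many variables a function from the cubes of $X$ to sets. For a raw annotated term $t$, we define a function $\sem t_{X,\rho}$ of the same kind. The definition is partial, and proceeds by recursion on $t$.

A variable is looked up in $\rho$. For a compound term, we interpret its annotations and subterms, and apply the corresponding semantic operation. A subterm under a binder $x:A$ is interpreted on $X.\sem A$, with $\rho$ weakened and $x$ sent to the last component. A subterm under a face predicate $P$ is interpreted on $X.\sem P$. The operations not given in Chapter \ref{ch:graded} are these:
\begin{itemize}
\item $\nm{refl}$ and the axioms for $\le$ are $\star$, and $\nm J(e,c)$ is $c$;
\item $\doteq$ is equality, and $\wedge$, $\vee$, $\top$, $\bot$ are computed at each cube;
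\item a system takes at each cube the value of a clause whose predicate holds there;
\item $0$ and $1$ are the endpoints, and the operations of $\Nat$ are those of $\mathbb N$ at each cube.
\end{itemize}
The eliminator of $\Sigma^\mu$ is $\tilde c[\id,p]$, and the projections use Proposition \ref{prop:sigma}(3).

The result is defined when all of the following hold. The annotations are graded types, and the subterms are sections of the families prescribed by the typing rule. The equations and covering conditions among the premises hold. An abstraction takes values in $\Pi^\mu$, the branch of $\nm{ind}_\Sigma$ factors through $q$, and a proof $\star$ belongs to its proposition. None of these conditions mentions degrees on $X$, and all are preserved by substitution.

\begin{lemma}\label{lem:subst}
The value $\sem t_{X,\rho}$ depends only on the free variables of $t$. Moreover:
\begin{enumerate}
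\item If $\sem t_{X,\rho}$ is defined and $\sigma:Y\to X$, then $\sem t_{Y,\rho[\sigma]}$ is defined and equals $\sem t_{X,\rho}[\sigma]$.
\item If $\sem a_{X,\rho}$ is defined, then $\sem{t[a/x]}_{X,\rho}$ and $\sem t_{X,\rho[x\mapsto\sem a]}$ are both undefined, or both defined and equal.
\end{enumerate}
\end{lemma}
\begin{proof}
Each claim is an induction on $t$. The first is immediate. For (1), every operation and every condition of definedness is stable under substitution, and under a binder we use the hypothesis for $\sigma{+}$. For (2), the variable case is the definition. Under a binder with a fresh variable, (1) and the first claim show that the interpretation of $a$ is the weakening of $\sem a_{X,\rho}$. So the hypothesis applies to the body.
\end{proof}

A raw context $\Gamma$ is interpreted, when possible, as a graded context $\sem\Gamma$ with an environment. The empty context is the terminal cubical set, and
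\[ \sem{\Gamma,x^\mu:A}=\sem\Gamma\ext\mu\sem A,\qquad\sem{\Gamma,P}=\sem\Gamma.\sem P. \]
The underlying cubical set and the environment do not depend on the modalities of the variables in $\Gamma$. Hence neither does the interpretation $\sem t$ of a term in $\Gamma$. The modalities determine only the degrees: $\deg\gamma\le d$ if and only if, for each $x^\nu$ in $\Gamma$, the $x$-component of $\gamma$ has degree at most $d\cdot\nu$.

\begin{definition}
The judgement $\Gamma\ctx$ is \textbf{valid} if $\sem\Gamma$ is defined. The judgement $\Gamma\vdash t:A$ is valid if, in addition, $\sem A$ is a graded type and $\sem t$ is a graded section of it. The judgement $\Gamma\vdash t\equiv t':A$ is valid if both typings are valid and $\sem t=\sem{t'}$.
\end{definition}

\begin{lemma}\label{lem:div}
If $\mu\ld\Gamma\vdash a:A$ is valid, then $\sem a$ is $\mu$-graded on $\sem\Gamma$.
\end{lemma}
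\begin{proof}
By \eqref{eq:div}, a line of degree at most $d$ in $\sem\Gamma$ has degree at most $d\cdot\mu$ in $\sem{\mu\ld\Gamma}$.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
For every $n\ge1$, every derivable judgement of $\TT_n$ is valid. If $\Gamma,x^\mu:A\vdash t:B$ and $\mu\ld\Gamma\vdash a:A$ are derivable, then $\sem{t[a/x]}=\sem t[\id,\sem a]$.
\end{theorem}
The proof is an induction on derivations, and occupies the next three sections.

\section{Core typing rules}
\subsection{Structural rules}
The context rules hold because $\sharp\ld\Gamma$ and $\Gamma$ have the same underlying cubical set. The variable rule holds because $d\cdot\mu\le d$. Lowering modalities can only raise the degrees of lines in the context, so it preserves graded sections. Weakening is substitution along a graded map, by Lemma \ref{lem:subst}(1).

For the substitution rule, let $\sigma=(\id,\sem a)$. This map is graded by Lemma \ref{lem:div}. It pulls the environment of $\Gamma,x^\mu:A$ back to that of $\Gamma$ extended with $x\mapsto\sem a$. Lemma \ref{lem:subst} now gives $\sem{t[a/x]}=\sem t[\sigma]$, which is the second claim of the theorem. By induction on $\Delta$, the context $\Gamma,\Delta[a/x]$ is defined and the same equation holds along the graded map $\sigma{+}\cdots{+}$. So validity is preserved.

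Conversion and the congruence rules hold because validity, and the interpretation of a compound term, depend only on the interpretations of the parts.

\subsection{Formation rules}\label{sec:formation}
We treat together all type formers and the operations $0$, $1$, $\nm s$, $\top$, $\bot$, $\doteq$, $\wedge$, $\vee$, $\up$, $\sqcup$ and $\nm{fill}$. Each produces a section of a flat type. For type formers this uses Proposition \ref{prop:uni} and the fact that our constructions preserve levels. By Lemma \ref{lem:static}(3), it suffices to show that the result is static along each path homotopy $h$. Since the operations commute with substitution, it suffices to show that their arguments are static.

Flat types are static. So by Lemma \ref{lem:static}(1), all arguments in $\Gamma$ of type $\U_\ell$, $\FF$, $\II$, $\Nat$ or $\Size$ are static. The remaining arguments are handled as follows.
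\begin{itemize}
\item The codomain $B$ of a quantifier is static along $h{+}$, by parts (2) and (1), since $A$ is static.
\item The terms $a,b$ in $a=_Ab$ are static by part (1), since $A$ is.
\item The type $T$ in $\Glue$ and $\Weld$, and the size $m$ in $\nm{fill}(P\cl m)$, are static along $h{+}$, since $P$ is static.
\item The types $T\to A$ and $A\to T$ are then static along $h{+}$, and hence so is the graded section $f$.
\end{itemize}
Cumulativity holds because the inclusion $\U_\ell\subseteq\U_{\ell+1}$ preserves degrees.

\subsection{Functions and pairs}
Abstraction, application, pairing and $\nm{ind}_\Sigma$ are valid by Lemma \ref{lem:div} and Propositions \ref{prop:pi} and \ref{prop:sigma}.

For $\mu\in\{\id,\ptw\}$, the degree of a pair is its weight. So both projections of a graded section are graded. If $\mu=\ptw$ and $p$ is only $\sharp$-graded, then $p(\gamma)$ still has finite weight over each line of finite degree. Its first component therefore has degree $0$, as required.

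The $\beta$- and $\eta$-rules are equations between sections that hold by construction, with Lemma \ref{lem:subst} to interpret the substitutions in them. Here and below, once both sides have the same interpretation, validity of one side gives validity of the other.

\subsection{Identity types}
A section of $\sem{a=_Ab}$ exists if and only if $\sem a=\sem b$, and it is then unique and graded. This validates reflexivity, reflection and uniqueness of identity proofs. In the rule for $\nm J$, the section $\sem e$ gives $\sem a=\sem b$ and $\sem e=\star$. So the type of the conclusion has the same interpretation as the type of $c$, and $\sem c$ is a graded section of it.

\section{Internal parametricity}
\subsection{Face predicates and systems}
At each cube, the connectives have their usual truth tables, and $\doteq$ is equality in a set where $0\ne1$. Hence $P\Rightarrow Q$ implies that $Q$ holds at every cube of the context at which $P$ holds. This validates the two rules for entailment.

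If $\top\Rightarrow P_1\vee\dots\vee P_q$, then some $P_r$ holds at each cube. Equality of sections is checked cube by cube, so the case rule is valid. The same argument works for any jointly surjective family of substitutions, which is the property of face unifiers used in \cite[Section 5.4]{Nuy17}.

A system is a well-defined section because its clauses agree on overlaps. It is graded because a line of $\sem\Gamma$ at which $P_r$ holds is a line of the same degree in $\sem{\Gamma,P_r}$.

\subsection{Glueing and welding}
The typing rules follow from Proposition \ref{prop:glue} and Lemma \ref{lem:div}. The equations between terms are those of the underlying families. The equations $G\equiv T$ and $K\equiv T$ for $P=\top$ also concern degrees, and these agree by definition.

\subsection{Degeneracy}
Let $f=\sem p(\gamma)$. Then $f\pi$ has degree $0$, and the line $\mathbf i$ of $\II$ has degree $1=0\cdot\sharp$. So $f\pi\cdot\mathbf i$ has degree $0$. As $A$ does not depend on $i$, this is a line of $\sem A$ over $\gamma\pi$, and it is constant by (G2). Restriction along $\at k$ and $\at0$ gives $f\cdot k=f\cdot0$. This holds for all $\gamma$ and $k$, so $\sem p=\sem{\lambda i^\sharp.p\,0}$.

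\section{Natural numbers and sizes}
The eliminator of $\Nat$ is defined at each cube by recursion on $m\in\mathbb N$, and satisfies its equations by construction. Every line of $\Nat$ is constant, so $(\gamma,m)$ has the same degree as $\gamma$. An induction on $m$, using that the base and the step are graded, shows that the value at $(\gamma,m)$ has degree at most $\deg\gamma$.

The equations for $0$, $\up$, $\sqcup$ and $\nm{fill}$ and the axioms for $\le$ hold at each vertex. For monotonicity of $\nm{fill}$, note that both sides are $0$ at a vertex where $P$ fails. The axioms are graded because they are sections of propositions. The predicate $\partial i$ holds at every vertex, and a size is determined by its vertices. So two sizes that agree under $\partial i$ are equal. The rules for $\nm{fix}$ are Proposition \ref{prop:fix}.

This completes the proof of Theorem \ref{thm:sound}. \qed

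\section{Consequences}
\begin{corollary}
For every $n\ge1$, the theory $\TT_n$ has no closed term of type $0=_\Nat\nm s\,0$, and it proves function extensionality for every modality. In particular, ParamDTT is consistent with unrestricted reflection, uniqueness of identity proofs, and extensionality for parametric functions.
\end{corollary}
\begin{proof}
The interpretation of $0=_\Nat\nm s\,0$ is empty at every cube. For extensionality we follow \cite[Section 5.3]{Nuy17}. Lower a proof of $\Pi^\mu(x:A).f\,x=g\,x$ to $\sharp\ld\Gamma$ and apply it to $x^\mu$. Reflection and $\eta$ give $\sharp\ld\Gamma\vdash f\equiv g$, so $\nm{refl}\,f$ proves $f=g$ in $\Gamma$. The last claim follows from Remark \ref{rem:contains}.
\end{proof}

\begin{example}
In $\TT_1$, free theorems need no pointwise hypotheses. Take the context
\[ A^\sharp:\U_\ell,\quad p:\forall(X:\U_\ell).(A\to X)\to X,\quad X^\sharp:\U_\ell,\quad g:A\to X, \]
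and form the graph of $g$ as in \cite{NVD17}:
\[ K(i)=\Weld\{A\to(\partial i\cl(i\doteq0\cl A\mid i\doteq1\cl X),(i\doteq0\cl\id\mid i\doteq1\cl g))\}. \]
This is allowed although $g$ is only continuous. Let $u:K(i)\to X$ be $g$ on the core and on $i\doteq0$, and the identity on $i\doteq1$. The degeneracy rule for $\lambda i^\sharp.\,u\,(p\,K(i)\,\nm{weld})$ gives $g\,(p\,A\,\id)\equiv p\,X\,g$. By $\eta$, we get $p\equiv\lambda X^\sharp.\lambda g.\,g\,(p\,A\,\id)$. So $A$ is isomorphic to its Church encoding, with both round trips definitional.
\end{example}

\begin{remark}
In graded cubical sets, the context $k^{\ptw}:\II$ has the whole interval as its underlying cubical set. A pointwise function on $\II$ is thus not an arbitrary pair of values, and the endpoint rule fails. By Theorem \ref{thm:nogo}, it must fail in every model of ParamDTT with reflection in which $0\ne\nm s\,0$.
\end{remark}

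\end{document}
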